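\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exponentially many immersed self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge2$, the numbers of rotationally symmetric immersed self-shrinking spheres, planes, cylinders and tori each grow at least exponentially with the Gaussian area.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives exponential lower bounds for the number of immersed self-shrinkers of four topological types. An immersed hypersurface in $\RR^{n+1}$ is a self-shrinker if its mean curvature vector at the point $x$ is $-x^\perp/2$. Such hypersurfaces shrink by dilations under the mean curvature flow and model its singularities~\cite{Hu}. They are the critical points of the Gaussian area $(4\pi)^{-n/2}\int e^{-|x|^2/4}$.

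Drugan and Kleene~\cite{DK} proved that there are infinitely many complete, immersed, rotationally symmetric self-shrinkers of each of the types $S^n$, $\RR^n$, $\RR\times S^{n-1}$ and $S^1\times S^{n-1}$. Their examples form finitely many sequences, and the number of them whose profile curve has at most $N$ graphical pieces is linear in $N$. We prove the following.

\begin{theorem}\label{main}
For each $n\ge2$ there is $\lambda>1$ with the following property. For all large $N$, and for each of the types $S^n$, $\RR^n$, $\RR\times S^{n-1}$ and $S^1\times S^{n-1}$, there are at least $\lambda^N$ pairwise non-congruent, complete, properly immersed, rotationally symmetric self-shrinkers of that type in $\RR^{n+1}$ with Gaussian area at most $N$ and at most $N$ graphical pieces. For the first three types, they can be chosen not to be symmetric under the reflection that reverses the axis.
\end{theorem}

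The first rotational examples beyond the sphere, plane and cylinder were Angenent's torus~\cite{A} and Drugan's immersed sphere~\cite{D}. Ma and Muhammad~\cite{MM} bounded the entropy of immersed tori in terms of their self-intersections. Silva Neto~\cite{SN} used a finite invariant measure to prove recurrence for the related bi-rotational equation. We know of no earlier exponential lower bound for any of the four types.

The embedded case is rigid. Kleene and M{\o}ller~\cite{KM} showed that a complete embedded rotational self-shrinker is the plane, the round sphere, the round cylinder or a torus. Recent preprints prove that the torus is unique: see Duan~\cite{Du} for $n=2$, Peng~\cite{Pe} under reflection symmetry, and Perdomo and Wei~\cite{PW} in general. We do not use these preprints.

The proof studies the map $\Phi$ that takes one graphical piece of a profile curve to the next. (A Poincar\'e map for this equation also appears in~\cite{Mr}.) By the results of~\cite{DK}, $\Phi$ is a product of two reflections of a plane, and self-shrinkers come from intersections of their fixed lines and the images of these lines, as in De Vogelaere's method~\cite{DV}. Following Boyland~\cite{B}, we apply Thurston's classification to a periodic orbit in an annulus. Either the orbit forces exponentially many intersections, or it is ordered like an orbit of a rigid rotation. We then show that the second alternative cannot hold for all orbits. The reason is that a very small perturbation of a conical end produces a much larger displacement when the curve returns. This is in the spirit of Mather's theorem on billiards without caustics~\cite{Ma}, but we have no global twist condition, and we use precise estimates near the cylinder instead.

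The constant $\lambda$ is not explicit. We do not prove an upper bound, nor even that the number of examples with Gaussian area at most $N$ is finite.

\section{Preliminaries}

Put $m=n-1$, $r_c=\sqrt{2m}$ and $q(r)=m/r-r/2$. Profile curves of self-shrinkers of revolution about the $x$-axis are the geodesics of $\rho^2(dx^2+dr^2)$ on $\{r>0\}$, where $\rho=r^me^{-(x^2+r^2)/4}$. A graph $r=u(x)$, with $\theta=\arctan u'$, is a geodesic when
\begin{equation}\label{ode}
\theta'=\frac x2\tan\theta+q(u).
\end{equation}
We call a maximal solution a \emph{sheet}. A \emph{fold} is a vertical tangent of a geodesic other than the $r$-axis. There the curvature is $|x|/2\neq0$, and the geodesic passes to another sheet.

\subsection{Definitions and background}

We use the following results. The numbering of~\cite{DK} is that of the arXiv version.

\begin{enumerate}
\item[(F1)] Every sheet is defined at $x=0$. Except for the cylinder $\cC$, given by $u\equiv r_c$, the function $u''$ has at most two zeros \cite[Propositions 2, 3]{DK}.
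\item[(F2)] A sheet whose right end is not a fold is $\cC$, a cap or a trumpet \cite[Lemma 6, Proposition 4]{DK}. The \emph{caps} meet the $x$-axis perpendicularly at a point $x=t>0$ and depend continuously on $t$. They approach the $r$-axis as $t\to0$, and $t=\sqrt{2n}$ gives the sphere $\cS$. There is one \emph{trumpet} $u_\sigma$ for each $\sigma>0$. On $[0,\infty)$ it satisfies $u_\sigma>\sigma x$ and $0<u_\sigma'<\sigma$, and $u_\sigma(0)<r_c$ \cite[Theorem 3]{KM}.
\item[(F3)] For a cap, $u'(0)$ has the sign of $t-\sqrt{2n}$ \cite[Proposition 1]{DK}. The only sheets with no fold at either end are $\cS$ and $\cC$~\cite{KM}.
\item[(F4)] If sheets with a fold at the right end converge to a cap, a trumpet or $\cC$, then the other sheets at those folds converge to the same limit \cite[Proposition 5]{DK}.
\item[(F5)] As $t\to0$, arbitrarily many successive folds of the geodesic through the cap are alternately downward and upward. Some geodesic consists of just a cap and a trumpet \cite[Proposition 7, Theorem 2]{DK}.
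\end{enumerate}

We identify a sheet with the point $(a,\beta)$, where $u(0)=r_c-2a$ and $u'(0)=\beta$. These points form a half-plane $\DD$, and $\cC=(0,0)$. We regard $\DD\cup\{\infty\}$ as a sphere. The \emph{turn} of a sheet $p$ is $\varepsilon(p)=\pm1$ (up or down) if $u'\to\pm\infty$ at a fold at its right end, and $\varepsilon(p)=0$ otherwise. Let $H^+=\{\varepsilon=0\}$. Off $H^+$, the turn is locally constant.

Let $Rp$ be the other sheet at the right fold of $p$, and put $Rp=p$ on $H^+$. Let $S(a,\beta)=(a,-\beta)$ and
\[
\Phi=SR,\qquad\text{so that}\qquad S\Phi S=\Phi^{-1}.
\]
An orbit of $\Phi$ lists the successive sheets of a geodesic, with every other one reflected. A geodesic that reaches the axis or infinity is retraced.

By (F4), $R$ is a continuous involution. Since it has more than one fixed point, it is conjugate to a reflection, by Ker\'ekj\'art\'o's theorem~\cite{CK}. So $H^+$ is a properly embedded line, $\varepsilon$ distinguishes its sides, and $\Phi$ is an orientation-preserving homeomorphism. It is smooth off $H^+$. It preserves the finite Liouville measure $\rho\cos\theta\,dr\,d\theta$ on $\{x=0\}$.

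By (F3), $H^+$ meets $\{\beta=0\}$ only at $\cS$ and $\cC$. The caps with $t<\sqrt{2n}$ form an arc $I^+\subset\{\beta<0\}$ from $\infty$ to $\cS$. The remaining caps form an arc $O^+$ issuing from $\cS$. Proposition~\ref{local} below gives points of $H^+$ with $a<0$ arbitrarily near $\cC$, and these are not trumpets. Hence $O^+$ ends at $\cC$, and the trumpets form the remaining arc $T^+$, from $\cC$ to $\infty$. This arc is parametrized by $\sigma$, because
\begin{equation}\label{slope}
\sigma x<u_\sigma(x)\le\sigma x+r_c
\end{equation}
shows that $\sigma$ is continuous. We put $u_0\equiv r_c$.

Write $H^-,I^-,O^-,T^-$ for the images under $S$. Then $H^+\cap H^-=\{\cS,\cC\}$, and $H^+\cup H^-$ cuts $\DD$ into five regions. Proposition~\ref{local} identifies the side where $\varepsilon=+1$, and $\varepsilon(\Phi^{-1}p)=-\varepsilon(Sp)$. This gives the following table.
\[
\begin{array}{c|ccccc}
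\text{region}&A&L&B&P&M\\ \hline
\text{boundary arcs}&T^\pm&O^\pm&I^\pm&I^+,O^-,T^-&I^-,O^+,T^+\\
\text{previous turn}&-&-&+&+&-\\
\text{turn}&+&+&-&+&-
\end{array}
\]
We have $P\subset\{\beta<0\}$ and $M\subset\{\beta>0\}$.

The \emph{signs} of the orbit of $p$ are
\[
e_{2j}=-\sgn\beta(\Phi^jp),\qquad e_{2j+1}=\varepsilon(\Phi^jp).
\]
We call $e_{2j+1}$ turn $j$ of $p$. Note that $e_k=0$ exactly when $\Phi^kp=Sp$, and then $e_{k+j}=-e_{k-j}$ for all $j$. If $e_k=e_l=0$, then $\Phi^{k-l}p=p$. A \emph{run} is a maximal string of equal nonzero turns.

\subsection{The shape of sheets near the cylinder}

Throughout, $x_0$ is a large constant depending on $n$. Put
\[
Y=u-r_c-\frac{2\theta}x,\qquad E(x)=(X/x)^8e^{(x^2-X^2)/4}.
\]
By~(\ref{ode}), $Y'=-2q/x+2\theta/x^2$, so $Y$ is regular up to a fold. Linearizing at $\cC$ gives
\begin{equation}\label{lin}
J''-\frac x2J'+J=0.
\end{equation}
The even solution is $\Pi=x^2-2$, the neutral mode familiar from~\cite{ADS}. The odd solution $Q=x-x^3/12-\cdots$ is asymptotic to a negative multiple of $x^{-3}e^{x^2/4}$.

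\begin{lemma}\label{cone}
Let $u_1,u_2\ge0.6r_c$ solve~\emph{(\ref{ode})} on $[x_1,X)$, where $x_1\ge x_0$, and let $\Delta$ denote the first minus the second. Suppose that at $x_1$
\begin{equation}\label{coneq}
\Delta\theta>0,\qquad 0\le\Delta u\le4\Delta\theta/x.
\end{equation}
Then~\emph{(\ref{coneq})} persists, $\Delta\theta$ increases, and $\Delta\theta\le\pi E$. If $x_1=x_0$, then $\Delta Y(X)=O(X^{-3})$.

Moreover, two sheets near $\cC$ with the same $a$ and with $\beta_1<\beta_2$ satisfy~\emph{(\ref{coneq})} at $x_0$, and $\Delta\theta(x_0)\asymp\beta_2-\beta_1$.
\end{lemma}

\begin{proof}
We have $\Delta u'=k\Delta\theta$ and $\Delta\theta'=\frac x2k\Delta\theta-\mu\Delta u$, with $k\ge1$ and $0<\mu\le2$. Where $\Delta u=4\Delta\theta/x$,
\[
(4\Delta\theta/x-\Delta u)'=\big(k-(16\mu+4)/x^2\big)\Delta\theta>0.
\]
So~(\ref{coneq}) persists, and $\Delta\theta'\ge(x/2-8/x)\Delta\theta$. Integrating up to $X$ and using $\Delta\theta\le\pi$ gives $\Delta\theta\le\pi E$. Then $\Delta Y'=O(E/x^2)$, which gives the estimate for $\Delta Y$. The last statement holds because $Q(x_0)<0$ and $0<Q(x_0)/Q'(x_0)<4/x_0$.
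\end{proof}

The next lemma is proved in Appendix A. In it, $h_0$ is a positive constant.

\begin{lemma}\label{fold}
Fix $\kappa>0$. For $X$ large, $\epsilon=\pm1$ and $|a|\le\kappa X^{-3}$, there is a sheet $(a,\beta_\epsilon(a,X))$, smooth in $(a,X)$, with a fold of turn $\epsilon$ at $x=X$. As $X\to\infty$ it satisfies $|u-r_c|=O(1/X)$ on $[0,X]$, $Y(X)=aX^2+o(1/X)$, and
\begin{gather*}
\beta_\epsilon=(h_0+o(1))a^2+O(e^{-X^2/5}),\qquad
\partial_a\beta_\epsilon=(2h_0+o(1))a+O(e^{-X^2/5}),\\
\partial_X\beta_\epsilon=\epsilon\,(\tfrac14+o(1))X^3e^{-X^2/4}.
\end{gather*}
The first coordinate $a'$ of the other sheet at this fold satisfies
\[
a'=a+\epsilon(2\pi+o(1))X^{-3},\quad\partial_aa'=1+o(1),\quad\partial_Xa'=-\epsilon(6\pi+o(1))X^{-4}.
\]
\end{lemma}

Call a pair of small numbers $a\ne a'$ \emph{admissible} if $|a|,|a'|\le5|a'-a|$. Put
\[
\xi(t)=\tfrac14(2\pi/t)^{2/3}.
\]

\begin{proposition}\label{local}
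For each small $a$ there is a point $(a,h(a))\in H^+$. All points of $H^+$ near $\cC$ satisfy $\beta=(h_0+o(1))a^2$. There is a smooth function $F$ on admissible pairs such that $(a,F(a,a'))$ has turn $\sgn(a'-a)$ and
\[
\Phi(a,F(a,a'))=(a',-F(a',a)).
\]
Moreover $F(a,a')=h(a)-\sgn(a'-a)\,G(a,a')$, where, as $(a,a')\to0$,
\begin{gather}
G=e^{-(1+o(1))\xi(|a'-a|)},\label{G}\\
-\partial_2F\asymp|a'-a|^{-5/3}G,\qquad\partial_1F=(2h_0+o(1))a+O(G^{3/4}).\label{dF}
\end{gather}
\end{proposition}

\begin{proof}
Take $\kappa$ large. As $X$ varies, the sheets of Lemma~\ref{fold} cover a neighborhood of $\cC$, except for the gap between $\beta_+(a,X)$ and $\beta_-(a,X)$ at the largest allowed $X$. Hence $H^+$ lies in the gap, and it meets the gap over each $a$, because the two ends of the gap have opposite turns. Taking $X=|a|^{-1/3}$ gives the asymptotics of $H^+$.

By Lemma~\ref{cone}, $\beta_-(a,2X)-\beta_+(a,2X)=O(X^8e^{-X^2})$. Integrating $\partial_X\beta_\epsilon$ from $X$ to $2X$ therefore gives
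\[
\beta_\epsilon(a,X)=h(a)-\epsilon(\tfrac12+o(1))X^2e^{-X^2/4}.
\]
Now use $a'$ in place of $X$ as a variable. Since $X^2/4=(1+o(1))\xi(|a'-a|)$, the remaining statements follow from Lemma~\ref{fold} and the chain rule.
\end{proof}

Near $\cC$, the arc $O^+$ lies in $\{a<0\}$. The arc $T^+$ lies in $\{a>0\}$ and is a graph over $a$ by Lemma~\ref{cone}. So $\tau(a)=(a,-h(a))$ parametrizes $T^-$ for small $a>0$. Fix a small $a_1$, and let
\begin{align*}
\cU&=\{(a,\beta):0<|a|\le a_1,\ -2h_0a^2\le\beta\le0\},\\
\cV&=\{(a,-F(a,a_-)):0<a\le a_1,\ |a_-|\le a/2\}.
\end{align*}
Then $\cV\subset\cU\cap P$, and $\cV$ lies below $T^-$. Near $\cC$, the set $\cU$ contains $H^-\setminus\{\cC\}$.

\begin{lemma}\label{unstable}
\emph{(a)} A point $(a,\beta)\in\cU$ turns up. Its image has first coordinate $a_+\asymp(\log1/|a|)^{-3/2}$, and it lies in $\cV$ if $a_+\le a_1$. The derivative of $\Phi$ at this point, and its inverse, have norm at most $Ca^{-2}$.

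\emph{(b)} The points whose backward orbits stay in $\cV$ form a $C^1$ graph $W$, given by $\omega(a)=(a,-F(a,f(a)))$. Here $\Phi^{-1}\omega(a)=\omega(f(a))$, and
\[
f(a)=e^{-(1/2+o(1))\xi(a)},\qquad f'(a)=o(1),\qquad af'(a)/f(a)\ge2.
\]

\emph{(c)} An arc in $S\cV$ that meets $SW$ but is not contained in it has a point that makes finitely many down turns and then an up turn.
\end{lemma}

\begin{proof}
(a) The equation $G(a,a_+)=h(a)-\beta\asymp a^2$ has a solution $a_+\ge2|a|$, and $\xi(a_+)=(2+o(1))\log1/|a|$. The bound on the derivative follows from~(\ref{dF}), and the bound on its inverse from the invariant measure.

(b) Use $(a_-,a)$ as coordinates on $\cV$. Then $\Phi(a_-,a)=(a,a_+)$, where $F(a,a_+)+F(a,a_-)=0$. By~(\ref{dF}),
\[
da_+=\mu\,(da+o(1)\,da_-),\qquad\mu\asymp a_+^{5/3}/a\to\infty.
\]
So $\Phi$ takes graphs $a_-=f(a)$ over $(0,a_1]$ with $|f'|\le1$ to graphs of the same kind. It contracts their vertical distances and the differences of their slopes. The usual graph transform gives a unique invariant $C^1$ graph, which contains every backward orbit that stays in $\cV$. The estimates for $f$ follow from (a) and from $f'\asymp f/a^{5/3}$.

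(c) By (b), some first iterate of the arc is not contained in $S\cV$. This iterate meets $SW$, so it contains a point $(a,F(a,\pm a/2))$ of the boundary of $S\cV$. That point turns down, and by~(\ref{G}) its image lies in $\cU$.
\end{proof}

We record two consequences. By (a), the product of the norms of the derivatives along an orbit, for as long as it stays in $\cU$, is at most $C|a|^{-3}$, where $a$ is the initial coordinate. The same holds for their inverses. By~(\ref{G}),
\begin{equation}\label{close}
|\tau(a)-\omega(a)|=e^{-(1+o(1))\xi(a)}.
\end{equation}

\subsection{Applications of Thurston's classification}\label{NT}

We use~\cite[Chapters 13, 14]{FM} for the theory of mapping classes. Call a periodic orbit $\cX$ \emph{special} if one of its signs vanishes and it meets $\overline A\setminus\{\cC\}$. It is then invariant under $R$ and $S$.

Consider $\Phi$ on the sphere punctured at $\cX$, $\cC$ and $\infty$. Its canonical reduction system is invariant under $R$ and $S$. No curve of this system separates $\cC$ from $\infty$. Indeed, such curves would be nested, so each would be invariant. Then $\cX$ would lie on one side of the curve, and the curve would be peripheral.

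So $\cC$ and $\infty$ lie in one complementary component $\Sigma$. Its other holes are discs or punctures that contain $\cX$ and are permuted cyclically. Collapse them to punctures to obtain a surface $\hat\Sigma$ with mapping classes $\hat\Phi,\hat R,\hat S$. The class $\hat\Phi$ is periodic or pseudo-Anosov, and we say that $\cX$ is of \emph{periodic type} or \emph{pseudo-Anosov type} accordingly.

\begin{lemma}\label{rigid}
If a special orbit is of periodic type, there are $\psi\in\RR$ and $\nu\in(0,\pi)$ such that
\[
\sgn\sin(\psi+k\nu)\in\{e_k,0\}\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
We first show that there are at least two collapsed holes. Cut the annulus $\DD\setminus\{\cC\}$ along $T^+$. Since $\Phi(T^+)=T^-$, and these arcs bound $A$, the rotation number of $\cX$ is the proportion of its points in $A\cup T^+$. This proportion is positive. It is less than $1$, because $\Phi$ maps $A\cup T^+$ off itself. An orbit contained in a single hole would have an integer rotation number.

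The classes $\hat R$ and $\hat S$ generate a finite group. By Kerckhoff's theorem~\cite{Ke}, this group is realized by isometries of a hyperbolic metric on $\hat\Sigma$. In a conformal coordinate with $\cC=0$, the classes $\hat R$ and $\hat S$ are then reflections in two lines through $0$. The class $\hat\Phi$ is a nontrivial rotation, so the lines are different.

We compare $H^+$ with the line of $\hat R$. Choose the holes to be permuted by $R$, for instance by taking geodesic boundaries in an $R$-invariant metric. Then $R$ descends to a reflection of $\hat\Sigma$. Each arc of its fixed circle between consecutive punctures is preserved with its orientation. So the geodesic representative of the arc is fixed pointwise by the isometry $\hat R$. Thus the fixed circle is isotopic to the line, relative to the punctures. Consequently, if a puncture is off the line, all points of $\cX$ in its hole lie strictly on the corresponding side of $H^+$. The same argument applies to $S$ and $\{\beta=0\}$.

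Write the two sides of the lines as the signs of $\sin(\phi-\phi_R)$ and $\sin(\phi-\phi_S)$, where $\phi$ is the polar angle, in agreement with $\varepsilon$ and $-\beta$. Then $\hat\Phi$ is the rotation by $2\nu$, where $\nu=\phi_S-\phi_R\notin\pi\mathbb Z$, and the conclusion follows. Replacing $(\psi,\nu)$ by $(\pi-\psi,-\nu)$ if necessary, we may take $\nu\in(0,\pi)$.
\end{proof}

\section{Shooting problems}

We will show that some special orbit is of pseudo-Anosov type. Throughout this section we assume the contrary:
\begin{equation}\tag{H}
\text{every special orbit is of periodic type.}
\end{equation}
This restricts orbits that are not periodic as well.

\begin{lemma}\label{balanced}
Assume \emph{(H)}.

\emph{(1)} If an orbit meets $\overline A\setminus\{\cC\}$ and has a run of exactly $\ell$ turns, then it has no run of $\ell+3$ or more turns.

\emph{(2)} Let $p\in T^-$, and put $\bar e_k=e_{k-1}$. If one of $\bar e_1,\dots,\bar e_K$ is negative, there is $\nu\in(0,\pi)$ with $\bar e_k\sin k\nu\ge0$ for $1\le k\le K$.
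\end{lemma}

\begin{proof}
(2) Here $\bar e_0=0$. Near $\cC$ on $T^-$, all of $\bar e_1,\dots,\bar e_K$ are positive, by Lemma~\ref{unstable}(a). Move $p$ along $T^-$ toward $\cC$ until one of them first vanishes. The orbit reached is special, and each of these signs is unchanged or zero. Apply Lemma~\ref{rigid}.

(1) Suppose there are also $j\ge\ell+3$ consecutive equal nonzero turns. Fix a finite window of turns containing these, the short run with its two neighbors, and the two turns adjacent to a sheet in $\overline A\setminus\{\cC\}$.

If no turn in the window vanishes, move the point in $\DD\setminus\{\cS,\cC\}$ until one does. If exactly one vanishes, an iterate lies on $I^+$, $O^+$ or $T^+$. Slide it toward $\infty$ in the first case, and toward $\cC$ in the others. A second turn in the window must vanish on the way. Indeed, far out on $I^+$ the turns alternate, by (F5), which is incompatible with the long run. Near $\cC$ they read $-\dots-0+\dots+$, which is incompatible with the short run.

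We arrive at a special orbit in which each turn in the window is unchanged or zero. Sheets that were in $P$ or $M$ remain in their closures. By Lemma~\ref{rigid}, $\sin(\psi+k\nu)$ has a weakly constant sign on the $2j-1$ consecutive indices of the long run. As $\nu<\pi$, this gives $(2j-2)\nu\le\pi$. The two neighbors of the short run are $2\ell+2$ indices apart and enclose a half-period, so $(2\ell+2)\nu\ge\pi$. Hence $j\le\ell+2$, a contradiction.
\end{proof}

\subsection{Behavior of geodesics near the trumpets}

Write $Y_\sigma$ for the function $Y$ of $u_\sigma$. Let $\tau_\sigma\in T^-$ be the reflection of $u_\sigma$.

\begin{lemma}\label{link}
Fix $\sigma^*$. For $X$ large, $0\le\sigma\le\sigma^*$ and $\epsilon=\pm1$, there is a sheet within $Ce^{-X^2/5}$ of $u_\sigma$ in $\DD$ that has a fold of turn $\epsilon$ at $x=X$. The height of the fold is continuous in $\sigma$ and equals
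\[
r_c+Y_\sigma(X)+\epsilon\pi/X+O(X^{-3}).
\]
Also, $Y_\sigma(X)$ is increasing in $\sigma$. If the trumpet has coordinate $a\le\kappa X^{-3}$, with $\kappa$ fixed, then $Y_\sigma(X)=aX^2+o(1/X)$.
\end{lemma}

\begin{proof}
We have $u_\sigma\ge0.9r_c$ on $[x_0,\infty)$. Otherwise $\theta'\ge q(0.9r_c)$ on $[0,x_0]$, which is impossible for large $x_0$.

Keep $u(x_0)$ fixed and change $\theta(x_0)$ by $\epsilon\delta$, with $\delta>0$. By Lemma~\ref{cone}, the new solution stays within $4\pi/x_0$ of $u_\sigma$ and ends at a fold of turn $\epsilon$. The position of the fold is continuous and strictly decreasing in $\delta$. It tends to $\infty$ as $\delta\to0$, and it is less than $X$ when $\delta=e^{-X^2/5}$. So exactly one $\delta$ gives a fold at $X$, and this $\delta$ is continuous in $\sigma$. The estimate for $\Delta Y$ gives the height.

Two trumpets never satisfy~(\ref{coneq}) on $[x_0,\infty)$, since $\Delta\theta$ would be unbounded. So if the first has the larger slope, then $\Delta u>0$ and $\Delta\theta<x\Delta u/4$ there, and hence $\Delta Y>0$. For the last statement, apply Lemma~\ref{cone} to the trumpet and the sheet $(a,\beta_+(a,X))$.
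\end{proof}

Let $W^\infty=\bigcup_j\Phi^jW$.

\begin{proposition}\label{exit}
Under \emph{(H)}, the curve $W^\infty$ is not contained in $P$.
\end{proposition}

\begin{proof}
Suppose that $W^\infty\subset P$.

\emph{Step 1: A compact set containing the long runs.} For $j\ge1$, let $\sigma_j>0$ be the least $\sigma$ for which one of the turns $1,\dots,j$ of $\tau_\sigma$ is not up. It exists by (F5), and it is nonincreasing in $j$. At $\sigma_j$ these turns are nonnegative. A zero turn has neighbors of opposite signs, so only turn $j$ vanishes. Thus
\[
\gamma_j=\Phi^j\{\tau_\sigma:0\le\sigma\le\sigma_j\}
\]
is an arc through $P$ from $\cC$ to $I^+$.

By Poincar\'e recurrence, some point of $L$ has a later turn that is not up. Join $\cC$ to this point by an arc in $L$ that starts along $\{\beta=0\}$. The same construction gives an arc $\gamma_*$ through $P$ from $\cC$ to $I^+$, which is an iterate of an initial piece of that arc. The curves $\gamma_j$, $\gamma_*$ and $W^\infty$ are disjoint away from $\cC$, because their points have different sequences of past turns.

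Near $\cC$, all these curves lie in $\cV$, and $\Phi$ preserves each side of $W$. The arc $\gamma_*$ lies below $W$, since its first iterate in $\cV$ has $a_-<0$. The strip between $W$ and $T^-$ is mapped into itself near $\cC$. So $\gamma_1$ lies above $W$, and for $j\ge2$ the arc $\gamma_j$ lies between $\gamma_1$ and $W$. Therefore $W^\infty$ and all $\gamma_j$ lie in the closed Jordan domain bounded by $\gamma_1$, $\gamma_*$ and a compact piece of $I^+$.

Let $\cK$ be the union of this domain and $\{\tau_\sigma:\sigma\le\sigma_1\}$. It is a compact subset of $\overline P\setminus\{\cS\}$, and $\cK\setminus\{\cC\}$ lies in $\cU$ near $\cC$.

\emph{Step 2: Shadowing.} Fix $\eta>0$. We claim that there is $C$ with the following property. Suppose that $p,\dots,\Phi^jp\in\cK\setminus\{\cC\}$, where $j\ge1$, and
\begin{equation}\label{shadow}
|p'-p|\le e^{-Cj}\min(|p|,1)^C.
\end{equation}
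Then turns $0,\dots,j-1$ of $p'$ are up, and $|\Phi^jp'-\Phi^jp|\le\eta$.

Indeed, $\Phi(I^+)=I^-$ misses $\cK$. So the compact set $\cK\cap\Phi^{-1}\cK$ meets $H^+$ only at $\cC$. Outside a small neighborhood of $\cC$, the map $\Phi$ is uniformly Lipschitz near this set, and the turn is up. If $\Phi^ip$ is near $\cC$ and $i\ge1$, then $\Phi^{i-1}p$ is in $\cU$ and is nearer still. So the visits near $\cC$ form an initial part of the orbit. By Lemma~\ref{unstable}(a), this part costs only a power of $|p|$. This proves the claim.

We choose $\eta$ so small that $\Phi p$ turns down whenever $p$ is within $\eta$ of $\cK\cap I^+$.

\emph{Step 3: A chain of folds.} Apply Step 2 to $p=\omega(a)$, using~(\ref{close}). It shows that $\tau(a)$ begins with at least $ca^{-2/3}$ up turns. Hence $\sigma_J$ is at least the slope of the trumpet with $a=c'J^{-3/2}$, for large $J$. Put $X^2=\Theta J$, where $\Theta$ is a large constant and $J\to\infty$. By Lemma~\ref{link}, $Y_{\sigma_J}(X)\ge20/X$. We claim that
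\begin{equation}\label{chain}
Y_{\sigma_j}(X)-Y_{\sigma_{j+5}}(X)\ge\pi/X\qquad\text{for }J/2\le j\le J-5.
\end{equation}

Suppose not. Let $\sigma$ vary between the slope of the trumpet with $a=X^{-3}$ and $\sigma_{j+5}$. By Lemma~\ref{link}, for some such $\sigma$ the up fold near $u_\sigma$ has the same height as the down fold near $u_{\sigma_j}$. The two sheets are then $p$ and $Rp$, where $p$ is the first. Since $p$ turns up and is very close to $T^+$, it lies in $A$.

The points $Sp$ and $\Phi p$ are within $Ce^{-\Theta J/5}$ of $\tau_\sigma$ and $\tau_{\sigma_j}$. So~(\ref{shadow}) holds for both when $\Theta$ is large. It follows that $p$ is preceded by at least $j+5$ down turns, and that turn $j+1$ of $\Phi p$ is down. The run that begins at $p$ therefore has at most $j+2$ turns. This contradicts Lemma~\ref{balanced}(1) and proves~(\ref{chain}).

Summing~(\ref{chain}) gives $Y_{\sigma_{\lceil J/2\rceil}}(X)-Y_{\sigma_J}(X)\ge cX/\Theta$. But by~(\ref{slope}), the left side is $(\sigma_{\lceil J/2\rceil}-\sigma_J)X+O(1)$. This is $o(X)$, because the sequence $\sigma_j$ converges.
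\end{proof}

\subsection{Behavior of geodesics near a homoclinic orbit}

The final contradiction comes from the inequality $2^{2/3}>3/2$.

\begin{proposition}\label{pA}
Some special orbit is of pseudo-Anosov type.
\end{proposition}

\begin{proof}
Assume (H).

\emph{Step 1: The curves $W^\infty$ and $SW^\infty$ overlap.} Order $W^\infty$ starting from $\cC$. By Proposition~\ref{exit}, it has a first point $z$ outside $P$. The previous turn of $z$ is up, so $z\in I^+$, and $\Phi z=Sz$ has $\beta>0$. Let $z_0$ be the first point of $W^\infty$ with $\beta=0$. It precedes $\Phi z$, so its preimages all lie in $P$. Hence $z_0\in B$, and a short arc $\Gamma$ of $W^\infty$ around $z_0$ is $C^1$. Also $\Phi^jz_0=S\Phi^{-j}z_0\in SW$ for large $j$.

Fix such a $j$, and shrink $\Gamma$ so that $\Phi^j\Gamma\subset S\cV$. Suppose that $\Phi^j\Gamma\not\subset SW$. By Lemma~\ref{unstable}(c), some point of $\Gamma$ has only up turns in its past, followed by a finite down run and an up turn. By~(\ref{close}) and Lemma~\ref{unstable}(a), this point is a limit of points $\Phi^l\tau(a)$ with $l\to\infty$ and with their preceding $l$ turns up. This contradicts Lemma~\ref{balanced}(1).

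Thus $\Gamma$ and $S\Gamma$ agree near $z_0$. The half of $\Gamma$ before $z_0$ has $\beta<0$, so $S$ exchanges the two halves. Hence $\Gamma$ crosses $\{\beta=0\}$ transversally.

\emph{Step 2: One excursion.} Define $y$ by $\Phi^k\omega(y)=z_0$, and put $\xi_*=\xi(y)$. We let $k\to\infty$, so that $y\to0$ and powers of $y$ are $e^{o(\xi_*)}$.

Along $W$, the map $\Phi$ expands distances measured by $a$. It at least halves distances measured by $\log a$. So for $a\in[y/3,2y]$, the points $\Phi^k\omega(a)$ tend uniformly to $z_0$, and
\begin{equation}\label{side}
\beta(\Phi^k\omega(a))/(a-y)\ge c>0\qquad(a\neq y).
\end{equation}
For $a\in[y/3,y]$, Step 1 gives $S\Phi^k\omega(a)=\Phi^k\omega(g)$ for some small $g=g(a)\ge y$. Therefore
\[
\Phi^{2k}\omega(a)=S\omega(g).
\]
The points $\Phi^k\omega(f(g))$ tend to $\Phi^{-1}z_0\ne z_0$. So the contraction of $\log a$ gives $f(g)=o(y)$.

By Lemma~\ref{unstable}(a) and its mirror image, $\Phi,\dots,\Phi^{2k}$ are bi-Lipschitz with constant $y^{-C}$ on the ball of radius $y^{C}$ about $\omega(a)$. On this ball the first $2k$ turns are $k$ up turns followed by $k$ down turns. Since $\Phi^{2k}$ maps $W$ to $SW$ there,
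\begin{equation}\label{transport}
\operatorname{dist}(\Phi^{2k}p,SW)=e^{o(\xi_*)}\operatorname{dist}(p,W)\qquad\text{if }|p-\omega(a)|\le e^{-\xi_*/2}.
\end{equation}
Both curves are graphs of small slope, so these distances may be measured vertically.

\emph{Step 3: Choice of a trumpet.} By~(\ref{close}) and~(\ref{side}), there is $a_*$ with $|a_*-y|\le e^{-(1-o(1))\xi_*}$ and $\beta(\Phi^k\tau(a_*))=0$. Then $\Phi^{2k}\tau(a_*)=(a_*,h(a_*))$.

For $a\in[y/2,a_*]$, write $\Phi^{2k}\tau(a)=(b,\beta)$. Step 2, applied at $\omega(\min(a,y))$, shows that $b\ge(1-o(1))y$ and that this point is within $e^{-(1-o(1))\xi(a)}$ of $SW$. Compare it with $(b,F(b,b/2))$. The latter lies above $T^+$, and it lies below $SW$ by
\[
G(b,f(b))-G(b,b/2)=e^{-(1+o(1))\xi(b)}.
\]
So $\beta<F(b,b/2)$ at $a=a_*$. At $a=y/2$ we have $\beta>F(b,b/2)$, since $\xi(y/2)=2^{2/3}\xi_*$ and $\xi(b)\le(1+o(1))\xi_*$.

Choose $a$ for which $\beta=F(b,b/2)$, and put $p=\tau(a)$. Comparing the two distances to $SW$ gives $\xi(b)\ge(1-o(1))\xi_*$, so $b=(1+o(1))y$. Thus turn $2k$ of $p$ is down, and
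\[
p_1=\Phi^{2k+1}p=(d,-F(d,2d)),\qquad d=(\tfrac12+o(1))y.
\]
The vertical distance from $p_1$ to $\omega(d)$ is
\[
G(d,2d)+G(d,f(d))=e^{-(\Lambda+o(1))\xi_*},\qquad\Lambda=2^{2/3}=1.587\ldots.
\]

\emph{Step 4: The second return.} Now write $\Phi^{2k}p_1=(b,\beta)$. By Step 2, we have $b\ge(1-o(1))y$ and $f(b)=o(y)$, and the distance to $SW$ is $e^{-(\Lambda+o(1))\xi_*}$. Put $\chi=\xi(b)/\xi_*$, so that $0<\chi\le1+o(1)$. Then
\[
f(b)=e^{-(\chi/2+o(1))\xi_*},\qquad-\partial_2F(b,t)=e^{-(\chi+o(1))\xi_*}\quad\text{for }|t|\le2f(b).
\]
Since $\Lambda>3/2$, it follows that $\beta=F(b,b')$, where
\[
|b'-f(b)|=e^{-(\Lambda-\chi+o(1))\xi_*}=o(f(b)).
\]
So turn $4k+1$ of $p$ is down, and $\Phi^{4k+2}p=(b',-F(b',b))$.

The function $t\mapsto F(t,b)+F(t,f(t))$ vanishes at $t=f(b)$. By~(\ref{dF}), its derivative is $(4h_0+o(1))t$ between $f(b)$ and $b'$. Hence the slope $-F(b',b)$ differs from $F(b',f(b'))$ by $e^{-(\Lambda-\chi/2+o(1))\xi_*}$. It differs from $h(b')$ by an amount of the same form, because $b'=o(y)$ makes $G(b',f(b'))$ negligible. By~(\ref{G}), this sheet has a nonzero turn, and the first coordinate $b''$ of its image satisfies
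\[
|b''|=(\Lambda-\chi/2+o(1))^{-3/2}\,y\in[0.4y,0.9y].
\]
If the turn is up, then $b''>0$, and $\Phi^{4k+3}p$ is within $e^{-\xi_*}$ of $\omega(b'')$. By Step 2 it makes $k$ up turns, and by~(\ref{side}), $\beta(\Phi^{5k+3}p)<0$.

\emph{Step 5: The signs.} Put $N=2k+1$. Recall that $\bar e_{2j+1}=-\sgn\beta(\Phi^jp)$, and that $\bar e_{2j+2}$ is turn $j$. Using $P\subset\{\beta<0\}$ and $M\subset\{\beta>0\}$, we find that $\bar e$ has the signs $+,-,+,-$ on the blocks
\[
[1,N-1],\qquad[N+1,2N],\qquad[2N+2,3N-1],\qquad[3N+1,4N].
\]
By Step 4, either the fourth block extends to $4N+2$, or $\bar e$ is positive on $[4N+2,5N+2]$.

Take $\nu$ from Lemma~\ref{balanced}(2). The first block shows that $\nu\le\pi/(N-1)$. So $k'\nu\in[(i-1)\pi,i\pi]$ for every index $k'$ in the $i$th block. In particular $(3N+1)\nu\ge3\pi$, and either $(4N+2)\nu\le4\pi$ or $(5N+2)\nu\le5\pi$. In both cases
\[
N+\tfrac25\le\pi/\nu\le N+\tfrac13,
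\]
which is absurd.
\end{proof}

\section{Construction of self-shrinkers}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a special orbit $\cX$ of pseudo-Anosov type, and let $\lambda_0>1$ be the dilatation of $\hat\Phi$. For simple arcs $\hat\alpha,\hat\alpha'$ in $\hat\Sigma$, each joining two different punctures, the geometric intersection numbers satisfy
\begin{equation}\label{growth}
i(\hat\Phi^N\hat\alpha,\hat\alpha')\asymp\lambda_0^N\qquad\text{as }N\to\infty.
\end{equation}
This is Thurston's growth theorem for closed curves~\cite[Chapter 14]{FM}, applied to the boundaries of regular neighborhoods of the arcs.

Consider the following rays from $\cC$ to $\infty$: the trumpets $T^\pm$, the caps $O^\pm\cup\{\cS\}\cup I^\pm$, and a half of $\{\beta=0\}$. Let $\alpha$ and $\alpha'$ be the initial pieces of two such rays, up to the first point of $\cX\cup\{\infty\}$. Their geodesic representatives begin with arcs in $\Sigma$, which define arcs $\hat\alpha,\hat\alpha'$ as above. Therefore
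\begin{equation}\label{count}
\#(\Phi^N\alpha\cap\alpha')\ge i(\hat\Phi^N\hat\alpha,\hat\alpha')\ge c\lambda_0^N.
\end{equation}

\emph{Spheres, planes and cylinders.} Take $\alpha\subset H^-$, $\alpha'\subset H^+$ and $N$ even. Let $p\in\alpha$ with $\Phi^Np\in\alpha'$. The geodesic that starts with $p$ has finitely many sheets, say $\ell$. The orbit of $p$ reaches its two ends alternately, once every $\ell$ steps. So $\ell$ divides $N+1$, and the quotient is odd. Hence $\Phi^Np$ represents the end opposite to $p$. Choosing caps or trumpets for $\alpha$ and $\alpha'$, we obtain complete, properly immersed spheres, planes or cylinders with at most $N+1$ sheets. Up to reflection, each geodesic arises from at most two points $p$.

\emph{Tori.} Take $\alpha=\alpha'\subset\{\beta=0\}$, and let $N$ be a power of $2$. If $p\in\alpha$ and $\Phi^Np\in\alpha$, then $e_0=e_{2N}=0$, so the period of $p$ divides $2N$. If a turn also vanishes, the period is odd, so $p$ is fixed and equals $\cS$ or $\cC$. Every other such $p$ gives a closed geodesic with at most $2N$ sheets. Up to reflection, each closed geodesic arises from at most $4N$ points.

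\emph{Absence of reflection symmetry.} The planes have two ends of different kinds, so they are not symmetric. For spheres and cylinders, take $\alpha'=S\alpha$ and $N=2k$, and put $\gamma=\Phi^k\alpha$. The points counted in~(\ref{count}) correspond to the points of $\gamma\cap S\gamma$. If the geodesic is symmetric, the corresponding point is its middle sheet and has $\beta=0$. So it suffices to count the points of $\gamma\cap S\gamma$ with $\beta\ne0$.

Use hyperbolic metrics invariant under $S$ and $\hat S$. By~(\ref{growth}), the geodesic arcs $\hat\Phi^k\hat\alpha$ and $\hat S\hat\Phi^k\hat\alpha$ cross at least $c\lambda_0^{2k}$ times. At most $C\lambda_0^k$ of these crossings lie on the fixed circle of $\hat S$. Each of the others gives a pair of lifts with linked ends that is not exchanged by any reflection lifting $\hat S$.

The universal cover of $\Sigma$ embeds in that of the sphere punctured at $\cX\cup\{\cC,\infty\}$. So these pairs extend to inequivalent linked pairs of lifts of $\gamma$ and $S\gamma$, again not exchanged by any such reflection. The two lifts in each pair must meet. They do not meet over $\{\beta=0\}$, since the reflection fixing the meeting point would exchange them. This gives at least $c\lambda_0^{2k}-C\lambda_0^k$ points with $\beta\neq0$.

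\emph{Area and congruence.} By (F1), each sheet has at most four monotone pieces. The weighted length of such a piece is at most
\[
\int_{\RR}\sup_r\rho\,dx+\int_0^\infty\sup_x\rho\,dr<\infty.
\]
So the Gaussian area is at most a constant times the number of sheets.

A self-shrinker with two different centers splits off a line, and among rotational ones this leaves only the plane and the cylinder. So a congruence between two of our examples fixes the origin. It also preserves the axis, since rotations about two different axes generate $SO(n+1)$. Thus, apart from the round sphere, two examples are congruent only if their geodesics agree up to reflection. The theorem follows with any $\lambda>1$ sufficiently close to $1$.
\end{proof}

\section*{Appendix A: Sheets with a distant fold}

\begin{proof}[Proof of Lemma~\ref{fold}]
Put $v=u-r_c$, $s=\sin\theta$ and $Z=Y/x^2$, so that $v=x^2Z+2\theta/x$. We have $q=-v+v^2/(2r_c)+O(v^3)$, and
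\begin{equation}\label{sys}
s'=\frac x2s+q\cos\theta,\qquad Z'=\frac{6\theta}{x^4}-\frac{2(q+v)}{x^3}.
\end{equation}
We solve backward from a fold, with $s(X)=\epsilon$ and $Z(X)=z$, where $|z|\le\kappa X^{-3}$. We may enlarge $\kappa$ at the outset. Suprema below are over $[x,X]$, and $x\ge x_0$.

\emph{Step 1: Size of the solution.} As long as $|Z|\le2(\kappa+1)X^{-3}$, the function $v$ is small. Then $ss'\ge x/10$ wherever $|s|\ge1/2$. So the curve remains a graph, and
\begin{equation}\label{cos}
1/\cos\theta\le C+C\big(X(X-x)\big)^{-1/2}.
\end{equation}
Since $|q|\le2|v|$ and $|\theta|\cos\theta\le|s|$, the first equation has the form $s'=\mu s+O(x^2|Z|)$, with $\mu\ge x/2-8/x$. Integrating it with the kernel $(t/x)^8e^{(x^2-t^2)/4}$, and then integrating the second equation, gives
\begin{gather*}
|\theta|\le C(E+x\sup|Z|),\\
|Z-z|\le C\big(X^{-5}+x^{-2}\sup|Z|+X^2\sup|Z|^2\big).
\end{gather*}
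Here $C$ does not depend on $x_0$ or $\kappa$. For large $x_0$ the assumed bound is thus improved, and so it holds on $[x_0,X]$. From now on constants may depend on $\kappa$, and
\begin{equation}\label{size}
|Z-z|\le CX^{-3}(x^{-2}+X^{-1}),\qquad|\theta|\le C(E+X^{-3}x).
\end{equation}

\emph{Step 2: Derivatives.} Let a dot denote either $\partial_z$ or $\partial_X+(x/X)\partial_x$. Then $\dot\theta=\dot s/\cos\theta$, and
\begin{align*}
\dot s'&=\Big(\frac x2+\frac{2q'}x-qu'\Big)\dot s+q'x^2\cos\theta\,\dot Z+f_1,\\
\dot Z'&=\frac{6\dot\theta}{x^4}+O\Big(\frac{|v||\dot Z|}x+\frac{|v||\dot\theta|}{x^4}\Big)+f_2.
\end{align*}
For $\partial_z$, we have $f_1=f_2=0$ and $(\dot s,\dot Z)=(0,1)$ at $X$. For the second derivation, $(\dot s,\dot Z)=(0,0)$ at $X$, and $(f_1,f_2)$ is obtained by applying $(1+x\partial_x)/X$ to the right sides of~(\ref{sys}) with $s$ and $Z$ held fixed. By~(\ref{size}),
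\[
f_1=O(E+X^{-4}x^2),\qquad f_2=O(X^{-1}x^{-4}E+X^{-4}x^{-3}+X^{-7}x).
\]

The integral $\int qu'\,dx=\int q\,du$ is bounded, so the same kernel applies. In the first case it gives $|\dot s|\le Cx\sup|\dot Z|$. In the second it gives the same bound plus $O((X-x)E+X^{-4}x)$. We integrate the equation for $\dot Z$, using~(\ref{cos}) and $\int|v|\,dx/x=O(1/X)$, and absorb $\sup|\dot Z|$ as before. In the two cases we obtain
\[
|\dot Z-1|\le C(x^{-2}+X^{-1}),\qquad|\dot Z|\le CX^{-4}(x^{-2}+X^{-1}).
\]
At a fixed $x$, the second estimate and~(\ref{sys}) give $X^4\partial_XZ=O(x^{-2})+o(1)$ and $X^4\partial_X\theta=O(x)$.

Equation~(\ref{ode}) is regular on $[0,x_0]$. So along any sequence $X\to\infty$, the functions $X^3v$, $\partial_zv$ and $X^4\partial_Xv$ subconverge in $C^1_{\rm loc}[0,\infty)$ to solutions of~(\ref{lin}) of at most quadratic growth. These are multiples of $\Pi$. Letting $x\to\infty$ in the estimates identifies the multiples as $\lim X^3z$, $1$ and $0$. Since $v(0)=-2a$ and $\Pi(0)=-2$,
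\[
a=z+o(X^{-3}),\qquad\partial_za=1+o(1),\qquad\partial_Xa=o(X^{-4}).
\]
Thus $(a,X)$ may be used as parameters, and $Y(X)=aX^2+o(1/X)$.

The other sheet at the fold has the same $v(X)$ and the opposite $\theta(X)$. Its parameter is therefore exactly $z+2\pi\epsilon X^{-3}$. The formulas for $a'$ follow.

\emph{Step 3: The slope at $x=0$.} Let $J=\partial_av$. By Step 2, $J\to\Pi$ locally, and $|J|+|J'|\le C(1+x^2)$ on $[0,X-1]$.

Compare the sheet with $a=0$ to $\cC$ by Lemma~\ref{cone}. On $[0,X-1]$ this gives $|v|+|v'|=O(X^8e^{(x^2-X^2)/4})$ when $a=0$. For general $a$, we add the integral of $J$ with respect to $a$, which is $a(\Pi+o(1))$ locally. Linearizing~(\ref{ode}) gives
\[
J''-\frac x2J'+J=\frac{vJ}{r_c}+O\big((1+x)^C(v^2+v'^2)\big).
\]
Multiply by $\Pi e^{-x^2/4}$ and integrate over $[0,X-1]$. The left side is the derivative of $e^{-x^2/4}(\Pi J'-\Pi'J)$, so dominated convergence gives
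\[
2J'(0)=\frac a{r_c}\Big(\int_0^\infty\Pi^3e^{-x^2/4}dx+o(1)\Big)+O(e^{-X^2/5}).
\]
The integral equals $64\sqrt\pi$. This is the formula for $\partial_a\beta_\epsilon$, with $h_0=16\sqrt\pi/r_c$. Integrating from $a=0$ gives the formula for $\beta_\epsilon$.

Finally, the geodesic flow preserves the $2$-form $d\big(\rho(\cos\theta\,dx+\sin\theta\,dr)\big)$ between transversal sections. Up to sign, this form is $\rho\cos\theta\,dr\wedge d\theta$ on $\{x=0\}$, and it is $\frac12X\rho\,dX\wedge dr$ on the set of folds. At $x=0$ we have $dr=-2\,da$. At the fold we have $\partial r/\partial z=X^2$. Hence
\[
\Big|\frac{\partial(a,\beta)}{\partial(X,z)}\Big|=(\tfrac14+o(1))X^3e^{-X^2/4}.
\]
Since $\partial_za\to1$, this gives the size of $\partial_X\beta_\epsilon$. Its sign follows from Lemma~\ref{cone}, because decreasing $\beta$ at fixed $a$ makes an up fold occur earlier and a down fold occur later.
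\end{proof}

\end{document}
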